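\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\wand}{\mathbin{-\mkern-6mu\ast}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\cm}{\mathbin{\boldsymbol{,}}}
\newcommand{\sm}{\mathbin{\boldsymbol{;}}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\Imp}{\mathcal{I}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Exact Cost of Cut Elimination\\ for the Logic of Bunched Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut is admissible in the sequent calculus for the logic of bunched implications
(BI), and it remains so when simple structural rules or an S4 modality are
added. The semantic proofs of these facts give no estimate of the cut-free
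derivation. We determine how large it has to be.

If the cut formulas have at most $r$ nested blocks of implications or boxes,
eliminating them costs at most $r$ exponentials in the weight of the derivation
(its number of inferences, counting only the heaviest case of each case
distinction). This holds for any set of simple structural rules, with or
without the modality. We show that all $r$ exponentials are needed, for every
$r$, in BI itself and whenever the added rules are sound for heaps.

Thus, although BI is propositional, its cut elimination is non-elementary. For
derivations with $\ell$ distinct sequents, the worst case is a tower of
exponentials of height $\Theta(\ell)$.
\end{abstract}

\section{Introduction}

The logic of bunched implications of O'Hearn and Pym~\cite{OP} has two
conjunctions, the intuitionistic $\wedge$ and the separating $\ast$, each with
its own implication, $\to$ and $\wand$. It is the propositional core of
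separation logic, where $\varphi\ast\psi$ says that a heap splits into a part
satisfying $\varphi$ and a part satisfying $\psi$. The antecedent of a BI
sequent is a \emph{bunch}: a tree of formulas in which commas stand for $\ast$
and semicolons for $\wedge$. Rules may act anywhere in this tree. In particular,
the cut rule has the form
\[
\frac{\Delta\vdash\varphi\qquad \Pi(\varphi)\vdash\chi}{\Pi(\Delta)\vdash\chi}
\]
for an arbitrary bunch $\Pi(-)$ with a hole.

This rule is redundant. Frumin~\cite{Frumin}, simplifying a method of Galatos
and Jipsen~\cite{GJ}, proved so by interpreting derivations in an algebra built
from cut-free provability. The same paper proves cut elimination for BI with
finitely many simple structural rules, and for BI with an S4 modality. Here we
strengthen these three theorems to a single one with an explicit bound, and we
show that the bound is optimal.

\paragraph{Why measure cut elimination?}
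Proof search usually explores cut-free derivations, so it matters how much
longer they are than derivations with lemmas. The familiar cases point in
opposite directions. In intuitionistic propositional logic the increase is
elementary, that is, bounded by a tower of exponentials of fixed
height~\cite{Hudelmaier}. In first-order logic it is
not~\cite{Statman,Orevkov}.

BI was recently shown to be undecidable~\cite{GJKR}, but this does not tell us
on which side it falls. Undecidability gives sequents all of whose derivations
are long. We need sequents that have a short derivation with cuts and no short
derivation without them.

\subsection{Contributions and outline}

Put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$. The \emph{level} of a derivation
counts the nested blocks of implications and boxes in its cut formulas. Its
\emph{weight} is its number of inferences, except that at a case distinction
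only the heaviest case counts. We prove the following.
\begin{enumerate}
\item A derivation of level $r$ and weight $w$ can be turned into a cut-free
one of weight at most $2_r(w)$. This holds for BI with any set of simple
structural rules, with or without the S4 modality (Theorem~\ref{thm:upper}).
\item For each $r\geq1$ there are sequents with BI derivations of level at most
$r$ and $O_r(m)$ inferences, all of whose cut-free derivations have weight at
least $2_r(m)$ and height at least $2_{r-1}(m)$. This remains true if rules that
are sound for heaps are added. The worst case is therefore exactly
$2_r(\Theta_r(w))$ (Theorem~\ref{thm:main}).
\item With no restriction on the level, the worst case for BI derivations with
$\ell$ distinct sequents is $2_{\Theta(\ell)}(1)$ (Theorem~\ref{thm:length}).
\end{enumerate}
To our knowledge, no non-elementary lower bound for cut elimination in BI was
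known before.

Section~\ref{sec:idea} explains the lower bound informally.
Section~\ref{sec:calc} fixes the calculus, and Section~\ref{sec:upper} proves
the upper bound. Section~\ref{sec:machine} constructs the hard sequents,
Section~\ref{sec:short} derives them with cuts, and Section~\ref{sec:lower}
bounds their cut-free derivations from below. Section~\ref{sec:length} treats
cuts of arbitrary level. Related work and open questions are in
Sections~\ref{sec:related} and~\ref{sec:conclusion}.

\section{Forcing long cut-free derivations}\label{sec:idea}

Let $\mathit{twice}$ be the functional $f\mapsto f\circ f$. Used at decreasing
types, it gives terms
$\mathit{twice}\cdots\mathit{twice}\ \mathit{succ}\ 0$ whose values are towers
of exponentials. A machine that evaluates such a term runs for a very long time.
Its termination nevertheless has a short proof by Tait's method~\cite{Tait}:
call a term \emph{good} if the machine stops when the term is applied to good
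arguments, and check that $\mathit{twice}$ is good. Each type adds one
implication to the definition of goodness. A cut-free derivation has no access
to these formulas, and we will force it to follow the machine step by step.

How can this be expressed without terms or quantifiers? Representing a term by a
resource does not work directly, since $\mathit{twice}$ uses its argument two
times and resources cannot be duplicated. Instead, we let resources represent
\emph{time}. The heap $\{1,\dots,t\}$ is the moment $t$, and the heap
$\{t+1,\dots,t'\}$ is the interval from $t$ to $t'$. An atom $e_k$ holds on an
interval if register $k$ of the machine has the same content at both ends. Then
$e_k\wand\varphi$ says that $\varphi$ holds whenever register $k$ has its
present content again. This is a statement about that content, and it can be
used any number of times.

One obstacle remains: $\ast$ is commutative, so it forgets the order of
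intervals. For this reason the only law of composition that we use is
$e_k\ast e_k\to e_k$. To move information between registers we copy it through
a scratch register, and then make a case distinction on the interval alone. BI
permits this because $\vee$L applies inside a bunch.

\section{Sequent calculus for BI}\label{sec:calc}

Formulas are built from atoms and $\top,\bot,\emp$ using
$\wedge,\vee,\to,\ast,\wand$ and, in the modal systems, $\Box$. We write
$\neg\varphi$ for $\varphi\to\bot$. Bunches are built from formulas and the
units $\varnothing_m,\varnothing_a$ using $\cm$ and $\sm$. The commutative
monoid laws for $(\cm,\varnothing_m)$ and $(\sm,\varnothing_a)$ may be applied
anywhere in an antecedent. We leave these conversions implicit. Counting them
would change the measures below by at most a constant factor.

The rules are in Figure~\ref{fig:rules}. They are those of~\cite{Frumin}, with a
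redundant side bunch of the implication rules absorbed into $\Pi$.

\begin{figure}[t]
\begin{gather*}
\frac{}{p\vdash p}\,\mathrm{ax}\quad
\frac{\Delta\vdash\varphi\quad\Pi(\varphi)\vdash\chi}{\Pi(\Delta)\vdash\chi}\,\mathrm{cut}\quad
\frac{\Pi(\Delta_1)\vdash\chi}{\Pi(\Delta_1\sm\Delta_2)\vdash\chi}\,\mathrm{W}\quad
\frac{\Pi(\Delta\sm\Delta)\vdash\chi}{\Pi(\Delta)\vdash\chi}\,\mathrm{C}\\[1ex]
\frac{}{\varnothing\vdash 1}\,1\mathrm{R}\quad
\frac{\Pi(\varnothing)\vdash\chi}{\Pi(1)\vdash\chi}\,1\mathrm{L}\quad
\frac{\Delta_1\vdash\alpha\quad\Delta_2\vdash\beta}{\Delta_1\bullet\Delta_2\vdash\alpha\odot\beta}\,{\odot}\mathrm{R}\quad
\frac{\Pi(\alpha\bullet\beta)\vdash\chi}{\Pi(\alpha\odot\beta)\vdash\chi}\,{\odot}\mathrm{L}\\[1ex]
\frac{\Delta\bullet\alpha\vdash\beta}{\Delta\vdash\alpha\Rightarrow\beta}\,{\Rightarrow}\mathrm{R}\quad
\frac{\Delta\vdash\alpha\quad\Pi(\beta)\vdash\chi}{\Pi(\Delta\bullet(\alpha\Rightarrow\beta))\vdash\chi}\,{\Rightarrow}\mathrm{L}\quad
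\frac{}{\Pi(\bot)\vdash\chi}\,\bot\mathrm{L}\\[1ex]
\frac{\Delta\vdash\alpha_i}{\Delta\vdash\alpha_1\vee\alpha_2}\,{\vee}\mathrm{R}\quad
\frac{\Pi(\alpha)\vdash\chi\quad\Pi(\beta)\vdash\chi}{\Pi(\alpha\vee\beta)\vdash\chi}\,{\vee}\mathrm{L}\quad
\frac{\Delta\vdash\alpha}{\Delta\vdash\Box\alpha}\,\Box\mathrm{R}\quad
\frac{\Pi(\alpha)\vdash\chi}{\Pi(\Box\alpha)\vdash\chi}\,\Box\mathrm{L}
\end{gather*}
\caption{The rules. Here $p$ is an atom, and
$(\bullet,\varnothing,\odot,1,\Rightarrow)$ is either
$(\cm,\varnothing_m,\ast,\emp,\wand)$ or
$(\sm,\varnothing_a,\wedge,\top,\to)$. In $\Box$R the bunch $\Delta$ must be
\emph{boxed}: each of its formulas begins with $\Box$.}
\label{fig:rules}
\end{figure}

A \emph{simple structural rule} has the form
\[
\frac{\Pi(T_1[\vec\Delta])\vdash\chi\quad\cdots\quad\Pi(T_l[\vec\Delta])\vdash\chi}
{\Pi(T[\vec\Delta])\vdash\chi}\qquad(l\geq0),
\]
where $T_1,\dots,T_l,T$ are terms built from variables, $\cm$, $\sm$ and the two
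units, and no variable occurs twice in $T$. The rules W and C have this form.
Given any set $L$ of such rules, BI+$L$ consists of $L$ and the non-modal rules
of Figure~\ref{fig:rules}, and BIS4+$L$ has the two $\Box$ rules as well. Until
the end of Section~\ref{sec:upper} we work in any one of these systems.

We call cut, the left rules and the structural rules \emph{context rules}. The
first premise of cut and of ${\Rightarrow}$L is the \emph{side premise}; all
other premises of context rules are \emph{main premises}. An instance of a
context rule remains one if, in its conclusion and main premises, we enlarge
$\Pi$ and change $\chi$.

\subsection{Measures}

\begin{definition}
The \emph{size} of a derivation tree is its number of inferences, its
\emph{height} is the largest number of inferences on a branch, and its
\emph{length} is its number of distinct sequents. Its \emph{weight} is defined
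recursively. If the last rule is $\vee$L or a structural rule, the weight is $1$
plus the maximum of the weights of the immediate subderivations. Otherwise it is
$1$ plus their sum. A rule without premises has weight $1$.
\end{definition}

Clearly $\text{height}\leq\text{weight}\leq\text{size}$.

\begin{definition}
Let $\Neg_0=\emptyset$. For $r\geq0$:
\begin{itemize}
\item $\Pos_r$ is the closure under $\ast,\wedge,\vee$ of $\Neg_r$, the atoms
and $\top,\bot,\emp$;
\item $\Imp_r$ is generated by $I::=P\mid P\to I\mid P\wand I\mid I\wedge I$,
where $P\in\Pos_r$;
\item $\Neg_{r+1}=\Imp_r\cup\{\Box P\mid P\in\Pos_r\}$.
\end{itemize}
A \emph{$\mathcal C$-derivation} is one whose cut formulas all lie in
$\mathcal C$. The \emph{level} of a derivation is the least $r$ for which it is
a $\Pos_r$-derivation.
\end{definition}

We have $\Neg_r\subseteq\Pos_r\subseteq\Neg_{r+1}$, and a formula in which
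$\to,\wand,\Box$ are nested at most $r$ deep lies in $\Pos_r$. The
$\Neg_0$-derivations are the cut-free ones.

\subsection{Inversion}

A \emph{marking} of a sequent selects some formula leaves of its antecedent and
assigns a bunch to each. A prime denotes the result of replacing the marked
leaves by their bunches. The monoid laws neither copy nor delete formula leaves,
so markings pass through them.

\begin{lemma}\label{lem:mark}
Consider an inference other than $\mathrm{ax}$, with a marking of its conclusion
that does not mark the principal formula. If the rule is $\Box\mathrm R$, assume
that the assigned bunches are boxed. Then the premises can be marked, using the
same pairs of formulas and bunches, so that the replacement gives an instance of
the same rule, with the same cut formula if there is one.
\end{lemma}
\begin{proof}
Each marked leaf lies in the value of a bunch or context variable of the rule.
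Each such variable occurs at most once in the conclusion. Copy its marks to all
its occurrences in the premises.
\end{proof}

\begin{lemma}\label{lem:inv}
The following transformations can be performed without increasing the weight and
without adding cut formulas.
\begin{enumerate}
\item From $\Pi(\varphi)\vdash\chi$ to $\Pi(\Theta)\vdash\chi$, where
$(\varphi,\Theta)$ is one of the pairs
$(\alpha\odot\beta,\ \alpha\bullet\beta)$, $(1,\varnothing)$,
$(\alpha_1\vee\alpha_2,\ \alpha_i)$.
\item From $\Delta\vdash\alpha\Rightarrow\beta$ to
$\Delta\bullet\alpha\vdash\beta$, and from $\Delta\vdash\alpha_1\wedge\alpha_2$
to $\Delta\vdash\alpha_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), allow any number of marked occurrences of $\varphi$, each assigned
$\Theta$, and use induction on the derivation. Conclusions of ax and $\Box$R
have no marked leaves. If the principal formula is marked, apply the induction
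hypothesis to the appropriate premise and omit the inference. Otherwise use
Lemma~\ref{lem:mark}.

For (2), use induction on the derivation. For a context rule, transform the main
premises and apply the rule again. The rule ${\Rightarrow}$R is omitted, and
$\wedge$R is replaced by a weakening of one premise.
\end{proof}

\section{Cut elimination with bounds}\label{sec:upper}

We remove cuts in alternating passes. Passing from $\Pos_r$ to $\Neg_r$ is free,
and passing from $\Neg_{r+1}$ to $\Pos_r$ costs one exponential. In the next two
lemmas, $\pi_1$ derives $\Delta\vdash\varphi$ with weight $a$, and $\pi_2$
derives $\Pi(\varphi)\vdash\chi$ with weight $b$.

\begin{lemma}\label{lem:pos}
If $\varphi\in\Pos_r$ and $\pi_1,\pi_2$ are $\Neg_r$-derivations, then
$\Pi(\Delta)\vdash\chi$ has an $\Neg_r$-derivation of weight at most $a+b+1$.
\end{lemma}
\begin{proof}
By induction on $\pi_1$, for all $\pi_2$. If $\varphi\in\Neg_r$, use a cut.
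Otherwise $\varphi$ is an atom, a constant, or is built by $\ast$, $\wedge$ or
$\vee$ from two formulas in $\Pos_r$. Consider the last rule of $\pi_1$.

\emph{Context rule.} Apply the induction hypothesis to the main premises, and
then apply the rule inside $\Pi$. Each main premise gains at most $b+1$ in
weight. So does the conclusion, because a rule with several main premises takes
the maximum.

\emph{Case} ax. Take $\pi_2$.

\emph{Case} $1$R. Invert $\pi_2$ by Lemma~\ref{lem:inv}.

\emph{Case} $\vee$R. Invert $\pi_2$ and apply the induction hypothesis.

\emph{Case} $\odot$R, with premises of weights $a_1,a_2$. Invert $\pi_2$ to
$\Pi(\alpha\bullet\beta)\vdash\chi$ and apply the induction hypothesis to each
premise in turn. The weight is at most $a_2+(a_1+b+1)+1=a+b+1$.
\end{proof}

\begin{lemma}\label{lem:neg}
If $\varphi\in\Neg_{r+1}$ and $\pi_1,\pi_2$ are $\Pos_r$-derivations, then
$\Pi(\Delta)\vdash\chi$ has a $\Pos_r$-derivation of weight at most $(a+2)b$.
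\end{lemma}
\begin{proof}
All derivations in this proof are $\Pos_r$-derivations. If $\varphi\in\Pos_r$,
use a cut, since $a+b+1\leq(a+2)b$.

\emph{Case} $\varphi\in\Imp_r\setminus\Pos_r$. Consider markings in which every
marked formula $\psi$ lies in $\Imp_r\setminus\Pos_r$, and its bunch $\Theta$
has a derivation of $\Theta\vdash\psi$ of weight at most $a$. We show, by
induction on a derivation of weight $b$ with such a marking of its conclusion,
that the sequent after replacement has a derivation of weight at most $(a+2)b$.
It suffices to simulate each inference at a cost of at most $a+2$.

Conclusions of ax and $\Box$R have no marked leaves. If the principal formula is
not marked, use Lemma~\ref{lem:mark}. Otherwise let $\Theta$ be its bunch. There
are two possibilities.
\begin{itemize}
\item The principal formula is $\alpha\Rightarrow\beta$, with $\alpha\in\Pos_r$
and $\beta\in\Imp_r$. Let the premises be $\Gamma\vdash\alpha$ and
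$\Pi_0(\beta)\vdash\chi$. By Lemma~\ref{lem:inv},
$\Theta\bullet\alpha\vdash\beta$ has a derivation of weight at most $a$. If
$\beta\notin\Pos_r$, mark $\beta$ with $\Theta\bullet\alpha$ and apply the
induction hypothesis. If $\beta\in\Pos_r$, apply the induction hypothesis and
then cut on $\beta$, at a cost of at most $a+1$. Either way we obtain
$\Pi_0'(\Theta\bullet\alpha)\vdash\chi$. The induction hypothesis also gives
$\Gamma'\vdash\alpha$, and one cut on $\alpha$ gives
$\Pi_0'(\Gamma'\bullet\Theta)\vdash\chi$.
\item The principal formula is $\beta_1\wedge\beta_2$, with
$\beta_i\in\Imp_r$. By Lemma~\ref{lem:inv}, each $\Theta\vdash\beta_i$ has a
derivation of weight at most $a$. In the premise
$\Pi_0(\beta_1\sm\beta_2)\vdash\chi$, mark with $\Theta$ those $\beta_i$ that
are not in $\Pos_r$, and apply the induction hypothesis. At most one $\beta_i$
is in $\Pos_r$; cut it, at a cost of at most $a+1$. Finally contract
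$\Theta\sm\Theta$.
\end{itemize}

\emph{Case} $\varphi=\Box\alpha$ with $\alpha\in\Pos_r$. We use induction on
$\pi_1$. Suppose it ends with a context rule. Apply the induction hypothesis to
the main premises, and then the rule inside $\Pi$. Let $a'$ be the largest weight
of a main premise. The result has weight at most
$(a-a')+(a'+2)b\leq(a+2)b$. (If there is no main premise, it has weight $1$.)

Otherwise $\pi_1$ ends with $\Box$R, so $\Delta$ is boxed and
$\Delta\vdash\alpha$ has a derivation of weight $a-1$. Argue by induction on
$\pi_2$ as above, marking occurrences of $\Box\alpha$ with $\Delta$.
Lemma~\ref{lem:mark} now covers $\Box$R as well. An instance of $\Box$L with a
marked principal formula becomes a cut on $\alpha$, at cost $a$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $L$ be any set of simple structural rules. In $\mathrm{BI}{+}L$ and in
$\mathrm{BIS4}{+}L$, every derivation of level at most $r$ and weight $w$ can be
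transformed into a cut-free derivation of the same sequent of weight at most
$2_r(w)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pos} and induction on derivations, a $\Pos_k$-derivation can
be turned into an $\Neg_k$-derivation of no greater weight.

Similarly, an $\Neg_{k+1}$-derivation of weight $w$ can be turned into a
$\Pos_k$-derivation of weight at most $2^w-1$. For a cut whose premises have
weights $a$ and $b$, the induction hypothesis and Lemma~\ref{lem:neg} give the
bound $(2^a+1)(2^b-1)\leq2^{a+b+1}-1$. For the other rules the bound is
immediate.

Now pass through $\Pos_r,\Neg_r,\Pos_{r-1},\dots,\Pos_0,\Neg_0$.
\end{proof}

In particular, a derivation of level $r$ and size $s$ yields a cut-free one of
height at most $2_r(s)$. If no rule has more than $l\geq2$ premises, its size is
at most $l^{2_r(s)}$.

\section{A machine in the heap model}\label{sec:machine}

Fix $r\geq1$ and $m\geq0$, and put $n=r-1$ and $N=2_n(m)$.

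\subsection{The machine}

We use terms of sorts $0,\dots,r$. There is one constant $\kappa_k$ of each sort
$k$. If $f$ has sort $k+1$ and $g$ has sort $k$, the application $(f\,g)$ is a
term of sort $k$. Thus $\kappa_r$ is the only term of sort $r$. Define terms of
sort $n$ by $z_0=\kappa_n$ and $z_{i+1}=(\kappa_r\,z_i)$.

The machine has registers $0,\dots,r$ and a scratch register $u$. Register
$k\leq r$ holds a term $v_k$ of sort $k$, and register $u$ holds an arbitrary
term $v_u$. Some states also have a \emph{pointer} in $\{0,\dots,r\}$.

At time $0$ we have $v_n=z_m$, $v_k=\kappa_k$ for $k\neq n$, $v_u=\kappa_0$, and
no pointer. The first step changes no register and sets the pointer to $n$. From
a state with a pointer, the machine proceeds as follows.
\begin{description}
\item[Stop.] If the pointer is $0$ and $v_0=\kappa_0$, the run ends.
\item[Successor.] If the pointer is $1$ and $v_1=\kappa_1$, take one step that
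changes no register. The new pointer is $0$.
\item[Twice.] If the pointer is $k+2$ and $v_{k+2}=\kappa_{k+2}$, take two
steps: first $v_u:=(v_{k+1}\,v_k)$, then $v_k:=v_u$. The new pointer is $k+1$.
\item[Open.] If the pointer is $k$ and $v_k=(f\,g)$, take two steps: first
$v_u:=v_k$, then $(v_{k+1},v_k):=(f,g)$. The new pointer is $k+1$.
\end{description}
The state in the middle of a two-step instruction has no pointer.

\begin{lemma}\label{lem:run}
The run does not end at a time less than $N$.
\end{lemma}
\begin{proof}
Interpret sort $0$ as $\mathbb N$, and sort $k+1$ as the functions from sort $k$
to itself. Let $\sem{\kappa_0}=0$, let $\sem{\kappa_1}$ be the successor, and
let $\sem{\kappa_{k+2}}(f)=f\circ f$. A state with pointer $k$ has the
\emph{value} $\sem{v_k}\sem{v_{k-1}}\cdots\sem{v_0}\in\mathbb N$. Twice and Open
preserve the value, Successor lowers it by one, and it is $0$ at Stop.

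For $k\geq1$ put
$H(k,a)=(\sem{\kappa_k}^a\sem{\kappa_{k-1}})\sem{\kappa_{k-2}}\cdots\sem{\kappa_0}$,
where the exponent denotes iteration. Then $H(1,a)=a$. Since
$\sem{\kappa_{k+1}}^a(f)=f^{2^a}$, we also have $H(k+1,a)=H(k,2^a)$. The value
at time $1$ is therefore $H(r,m)=N$.
\end{proof}

\subsection{The sequents}

We use the atoms $\tau$, $e_j$ for each register $j$, $h_k$ for $k\leq r$, $p_k$
and $q_k$ for $k<r$, and $c_0,\dots,c_m$. The \emph{laws} are the formulas
\[
e_j\ast e_j\to e_j,\qquad
e_k\to e_u\vee(q_k\wand\neg q_k),\qquad
e_u\to(e_k\wedge e_{k+1})\vee(p_k\wand\neg p_k),
\]
for all registers $j$ and all $k<r$. Let
$\Lambda=\top\wand(\text{the conjunction of the laws})$. For a set $V$ of
registers define
\[
E_V=\Lambda\wedge\bigwedge_{j\in V}e_j,\qquad
A_{V,\varphi}=(\tau\wedge E_V)\wand\neg\varphi,\qquad
\Diamond_V\varphi=\neg(A_{V,\varphi}\wedge A_{V,\varphi}).
\]
We write sets of registers as lists; for example, ${<}k,u$ means
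$\{0,\dots,k-1,u\}$. The intended reading of $\Diamond_V\varphi$ is that the
next step preserves the registers in $V$ and leads to $\varphi$. The repetition
of $A_{V,\varphi}$ serves only to turn a bound on height into a bound on weight.

The formula $O_k$ describes an application in register $k$, and $D_k$ describes
the constant $\kappa_k$:
\begin{align*}
O_k&=e_k\wand\bigl(h_k\to\Diamond_{\leq k}(q_k\wedge\Diamond_{<k,u}(p_k\wedge h_{k+1}))\bigr),\\
D_0&=e_0\wand\neg h_0,\\
D_1&=e_1\wand(h_1\to\Diamond_{0}h_0),\\
D_{k+2}&=e_{k+2}\wand\bigl(h_{k+2}\to\Diamond_{\leq k+1}(p_k\wedge
   \Diamond_{<k,k+1,u}(q_k\wedge O_k\wedge h_{k+1}))\bigr).
\end{align*}
The formula $K_i$ describes $z_i$:
\begin{align*}
K_0&=\top\wand(c_0\to D_n),\\
K_{i+1}&=\top\wand\bigl(c_{i+1}\to\bigl(e_n\wand(h_n\to
   D_r\wedge\Diamond_{<n,r}\Diamond_{<n,r}(c_i\wedge h_r))\bigr)\bigr).
\end{align*}
Finally, $\Sigma_{r,m}$ is the sequent
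\[
K_0\sm\cdots\sm K_m\sm c_m\sm D_0\sm\cdots\sm D_{n-1}\sm\Diamond_{\leq n}h_n\ \vdash\ \bot .
\]

\subsection{The model}

A \emph{heap} is a finite set of positive integers, and $\uplus$ is disjoint
union. The connectives $\top,\bot,\wedge,\vee,\to$ are evaluated classically at
each heap, and $\emp$ holds only at $\emptyset$. We have
$x\models\alpha\ast\beta$ if $x=x_1\uplus x_2$ with $x_1\models\alpha$ and
$x_2\models\beta$. We have $x\models\alpha\wand\beta$ if
$x\uplus d\models\beta$ for every $d\models\alpha$ disjoint from $x$. A bunch is
evaluated as the corresponding formula.

A simple structural rule is \emph{sound for heaps} if
$T(\vec X)\subseteq\bigcup_iT_i(\vec X)$ for all sets $\vec X$ of heaps.
Examples are W, C, and the rule with $T=(x_1\cm x_2)\sm\varnothing_m$ and
$T_1=x_1$.

Write $[t]=\{1,\dots,t\}$, and let $v_j(t)$ be the content of register $j$ at
time $t$. In the free abelian group generated by the terms, put
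$\partial_j(t)=v_j(t)-v_j(t-1)$, or $0$ if the run has ended before time $t$. We
interpret the atoms as follows.
\begin{itemize}
\item $\tau$ holds at the singletons.
\item $e_j$ holds at $d$ if $\sum_{t\in d}\partial_j(t)=0$.
\item The other atoms hold only at heaps $[t]$, with $t$ a time of the run.
There $h_k$ holds if the pointer is $k$, $p_k$ if $v_u=(v_{k+1}\,v_k)$, $q_k$ if
$v_u=v_k$, and $c_i$ if $v_n=z_i$.
\end{itemize}
If $t,t'$ are times of the run and $[t]\uplus d=[t']$, the sum telescopes, so
\begin{equation}\label{eq:tel}
d\models e_j\iff v_j(t)=v_j(t').
\end{equation}

We make one exception to the recursive definition of $\models$. For the single
formula $D_0=e_0\wand\neg h_0$, wherever it occurs, we quantify only over those
$d$ with $|x\uplus d|<N$.

\begin{lemma}\label{lem:true}
The empty heap satisfies the antecedent of $\Sigma_{r,m}$.
\end{lemma}
\begin{proof}
The first law holds everywhere, since sums add. For the second, suppose that
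$d\models e_k$ and $d\not\models q_k\wand\neg q_k$. Then $[t]\uplus d=[t']$ for
two times at which $v_u=v_k$. So $d\models e_u$ by \eqref{eq:tel}. The third law
is similar, because an application determines its two components. Hence
$\Lambda$ holds everywhere.

It follows that $[t]\models\Diamond_V\varphi$ whenever the run has a step from
$t$ to $t+1$ that preserves the registers in $V$, and $[t+1]\models\varphi$.
Indeed, the heap $\{t+1\}$ shows that $A_{V,\varphi}$ fails at $[t]$.

Now suppose that $d\models e_k$ and $[t]\uplus d\models h_k$. Then
$[t]\uplus d=[t']$, where the pointer at time $t'$ is $k$ and
$v_k(t')=v_k(t)$. Thus $v_k(t)$ determines the instruction executed at $t'$.
Comparing instructions with formulas gives, in turn:
\begin{itemize}
\item $[t]\models O_k$ if $v_k(t)$ is an application;
\item $[t]\models D_k$ if $k\geq1$ and $v_k(t)=\kappa_k$;
\item $[t]\models D_0$ if $v_0(t)=\kappa_0$, since then the run ends at $t'$,
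and $t'\geq N$ by Lemma~\ref{lem:run}.
\end{itemize}
So $K_0$ holds at $\emptyset$. The same is true of $K_{i+1}$: register $r$
always holds $\kappa_r$, and opening $z_{i+1}$ leaves $z_i$ in register $n$ and
the pointer at $r$. The remaining formulas hold at $[0]=\emptyset$ by the choice
of the initial state and the first step.
\end{proof}

\section{Short derivations with cut}\label{sec:short}

Write $\varphi\leq\psi$ if $\varphi\vdash\psi$ is derivable in BI. As usual,
formulas modulo interderivability form a Heyting algebra with a commutative
monoid $(\ast,\emp)$ whose residual is $\wand$, and we calculate in this
algebra. We will often use
\[
(\top\wand\varphi)\ast\psi\leq\top\wand\varphi\leq\varphi .
\]
In particular, $\Lambda\ast\psi\leq\Lambda$, and $\Lambda$ implies each law.

The formula $G_k$ says that the content of register $k$ is good:
\[
C_0=\top,\qquad B_k=\neg(h_k\wedge C_k),\qquad G_k=e_k\wand B_k,\qquad
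C_{k+1}=C_k\wedge G_k .
\]
By induction, $C_k\in\Pos_k$ and $G_k\in\Imp_k$.

\begin{lemma}\label{lem:basic}
The following hold for all formulas $X$ and $\varphi$.
\begin{enumerate}
\item[(a)] $E_j\ast e_j\leq E_j$.
\item[(b)] $G_k\ast E_k\leq G_k\wedge B_k$ and $C_k\ast E_{<k}\leq C_k$.
\item[(c)] If $X\leq q_k$, then $(X\ast E_k)\wedge q_k\leq X\ast E_u$.
If $X\leq p_k$, then $(X\ast E_u)\wedge p_k\leq X\ast E_{k,k+1}$.
\item[(d)] If $(X\ast E_V)\wedge\varphi\leq\bot$, then
$X\wedge\Diamond_V\varphi\leq\bot$.
\item[(e)] If $(X\ast e_k)\wedge C_k\wedge\varphi\leq\bot$, then
$X\wedge(e_k\wand(h_k\to\varphi))\leq G_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $E_j\ast e_j\leq\Lambda\wedge(e_j\ast e_j)\leq E_j$ by the first
law.

(b) Clearly $G_k\ast E_k\leq B_k$. By (a),
$G_k\ast E_k\ast e_k\leq G_k\ast e_k\leq B_k$, so $G_k\ast E_k\leq G_k$. The
claim for $C_k$ follows by induction on $k$.

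(c) The second law gives $E_k\leq E_u\vee(q_k\wand\neg q_k)$, so
$X\ast E_k\leq(X\ast E_u)\vee\neg q_k$. The other claim follows in the same way
from the third law.

(d) The hypothesis gives $X\leq A_{V,\varphi}$.

(e) If $Z$ is the left-hand side of the conclusion, then
$(Z\ast e_k)\wedge h_k\wedge C_k\leq(X\ast e_k)\wedge\varphi\wedge C_k\leq\bot$.
\end{proof}

In the rest of this section, (a)--(e) refer to this lemma.

\begin{lemma}\label{lem:good}
$D_k\leq G_k$ for every $k\leq r$.
\end{lemma}
\begin{proof}
\emph{Case} $D_0$. Immediate, since $C_0=\top$.

\emph{Case} $D_1$. By (b), $(C_1\ast E_0)\wedge h_0\leq B_0\wedge h_0\leq\bot$.
Apply (d), and then (e) with $X=\top$.

\emph{Case} $D_{k+2}$. Put
\[
X=C_{k+2}\wedge p_k,\qquad Y=(X\ast E_{<k,k+1,u})\wedge q_k,\qquad
Z=(X\ast E_u)\wedge C_k .
\]
We first show that the application built by Twice is good:
\begin{equation}\label{eq:closure}
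Y\wedge O_k\leq G_k .
\end{equation}
By (c) and (b),
$(X\ast E_u)\wedge p_k\leq X\ast E_{k,k+1}\leq G_k\wedge B_{k+1}$. Therefore
\[
Z\wedge p_k\wedge h_{k+1}\leq C_{k+1}\wedge B_{k+1}\wedge h_{k+1}\leq\bot .
\]
Since $Z\ast E_{<k,u}\leq Z$ by (a) and (b), item (d) gives
$Z\wedge\Diamond_{<k,u}(p_k\wedge h_{k+1})\leq\bot$. Next,
\begin{align*}
\bigl(((Y\ast e_k)\wedge C_k)\ast E_{\leq k}\bigr)\wedge q_k
&\leq(Y\ast E_k)\wedge q_k\wedge C_k&&\text{by (a), (b)}\\
&\leq(Y\ast E_u)\wedge C_k&&\text{by (c)}\\
&\leq(X\ast E_u\ast E_u)\wedge C_k\leq Z&&\text{by (a).}
\end{align*}
So (d) gives
\[
(Y\ast e_k)\wedge C_k\wedge
\Diamond_{\leq k}(q_k\wedge\Diamond_{<k,u}(p_k\wedge h_{k+1}))\leq\bot,
\]
and \eqref{eq:closure} follows by (e).

By (b) we have $Y\leq C_k\wedge B_{k+1}$. Together with \eqref{eq:closure} this
yields $Y\wedge O_k\wedge h_{k+1}\leq\bot$. By (d),
\[
X\wedge\Diamond_{<k,k+1,u}(q_k\wedge O_k\wedge h_{k+1})\leq\bot .
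\]
Finally, $(C_{k+2}\ast E_{\leq k+1})\wedge p_k\leq X$ by (b). One more use of
(d), followed by (e) with $\top$ as its side formula, gives
$D_{k+2}\leq G_{k+2}$.
\end{proof}

Our cut formulas are $J_i=\top\wand(c_i\to G_n)$. They lie in
$\Imp_n\subseteq\Pos_r$.

\begin{lemma}\label{lem:chain}
The following sequents are derivable in BI:
\[
K_0\vdash J_0,\qquad J_i\sm K_{i+1}\vdash J_{i+1},\qquad
J_m\sm c_m\sm D_0\sm\cdots\sm D_{n-1}\sm\Diamond_{\leq n}h_n\vdash\bot .
\]
\end{lemma}
\begin{proof}
The first follows from $D_n\leq G_n$.

For the second, put $Z=J_i\wedge C_n\wedge G_r$ and
$\psi=\Diamond_{<n,r}\Diamond_{<n,r}(c_i\wedge h_r)$. We have
$Z\ast E_{<n,r}\leq Z\wedge B_r$ by (b), and
$Z\wedge c_i\leq C_n\wedge G_n=C_r$. Two uses of (d) give
$Z\wedge\psi\leq\bot$. As $J_i\ast e_n\leq J_i$ and $D_r\leq G_r$, we get
$(J_i\ast e_n)\wedge C_n\wedge D_r\wedge\psi\leq\bot$. Hence, by (e),
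\[
((J_i\wedge K_{i+1})\ast\top)\wedge c_{i+1}
\leq J_i\wedge(e_n\wand(h_n\to D_r\wedge\psi))\leq G_n ,
\]
which is equivalent to the claim.

For the third, Lemma~\ref{lem:good} gives
$J_m\wedge c_m\wedge D_0\wedge\dots\wedge D_{n-1}\leq C_n\wedge G_n$. By (b),
$(C_n\wedge G_n)\ast E_{\leq n}\leq C_n\wedge B_n$, which contradicts $h_n$.
Apply (d).
\end{proof}

\begin{theorem}\label{thm:short}
For each $r\geq1$ there is a constant $\gamma_r$ such that, for all $m$, the
sequent $\Sigma_{r,m}$ has a BI derivation of level at most $r$ and size at most
$\gamma_r(m+1)$.
\end{theorem}
\begin{proof}
Up to renaming the atoms $c_i$, the three sequents of Lemma~\ref{lem:chain}
depend only on $r$. By Theorem~\ref{thm:upper} they have cut-free derivations,
whose sizes then depend only on $r$. Join $m+2$ such derivations by cuts on
$J_0,\dots,J_m$.
\end{proof}

\section{The lower bound}\label{sec:lower}

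Let every rule in $L$ be sound for heaps. We work in BI+$L$ or BIS4+$L$.

Assign polarities to the subformulas of $\Sigma_{r,m}$ in the usual way. The
formulas of the antecedent are negative, the succedent is positive, and polarity
is reversed exactly on the left of $\to$ and $\wand$. By inspection:
\begin{itemize}
\item the positive subformulas are atoms, $\top$, $\bot$, $e_j\ast e_j$, and the
formulas $A_{V,\varphi}\wedge A_{V,\varphi}$, $A_{V,\varphi}$ and $\neg\varphi$
coming from some $\Diamond_V\varphi$;
\item the left argument of a negative implication is never a wand.
\end{itemize}
In particular, $D_0$ is not positive. Call a sequent \emph{proper} if the leaves
of its antecedent are units or negative subformulas, and its succedent is a
positive subformula. A heap $x$ \emph{refutes} $\Delta\vdash\chi$ if
$x\models\Delta$ and $x\not\models\chi$. The \emph{slack} of this refutation is
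$N-|x|-1$ if $\chi$ is a wand, and $N-|x|$ otherwise.

\begin{lemma}\label{lem:slack}
If a proper sequent has a refutation with slack $s$, then each of its cut-free
derivations has height at least $s$ and weight at least $2^s$.
\end{lemma}
\begin{proof}
By induction on the derivation. The claim is trivial for $s\leq0$, so assume
that the refuting heap $x$ has $|x|<N$. The last rule is not ax or $1$R, whose
conclusions cannot be refuted. It is not $\vee$R or a modal rule, because the
sequent is proper.

\emph{Case} $\wedge$R. The succedent is $A_{V,\varphi}\wedge A_{V,\varphi}$.
Both premises are proper and are refuted by $x$ with slack $s-1$. So the height
is at least $s$, and the weight is at least $2\cdot2^{s-1}$.

In each remaining case we find one proper premise that is refuted with slack at
least $s$. This suffices.

\emph{Case} ${\wand}$R. The succedent is $A_{V,\varphi}$. Its failure at $x$ is
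witnessed by a heap $d\models\tau\wedge E_V$, which is a singleton. Then
$x\uplus d$ refutes the premise, whose succedent is $\neg\varphi$, with slack
$s$.

\emph{Case} ${\to}$R. The heap $x$ refutes the premise, whose succedent is
$\bot$.

\emph{Case} $\ast$R. Split $x$ according to the antecedent. One of the two parts
refutes its premise, whose succedent is an atom.

\emph{Context rules.} Let the conclusion be $\Pi(\Theta)\vdash\chi$. By
induction on $\Pi$, there is a heap $y\subseteq x$ with $y\models\Theta$, such
that $x\models\Pi(\Theta')$ for every bunch $\Theta'$ true at $y$. This rules
out $\bot$L. For $1$L, $\odot$L and $\vee$L, it shows that $x$ refutes a
premise.

For a structural rule, give each variable of $T$ the set of heaps satisfying its
bunch, and give all other variables the empty set. By soundness, $y$ belongs to
the value of some $T_i$. A term containing a variable with empty value is itself
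empty, so $T_i$ has only variables of $T$. The $i$th premise is therefore
proper, and $x$ refutes it.

For ${\Rightarrow}$L we have $\Theta=\Gamma\bullet(\alpha\Rightarrow\beta)$.
Either a subset of $y$ refutes $\Gamma\vdash\alpha$, or $y\models\beta$. This is
also true when $\alpha\Rightarrow\beta$ is the exceptional formula $D_0$,
because $|y|<N$. In the first case the slack is at least $s$, since $\alpha$ is
not a wand. In the second case $x$ refutes the main premise.
\end{proof}

\begin{theorem}\label{thm:long}
Every cut-free derivation of $\Sigma_{r,m}$ has height at least $2_{r-1}(m)$ and
weight at least $2_r(m)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:true}, the empty heap refutes $\Sigma_{r,m}$ with slack
$N=2_{r-1}(m)$.
\end{proof}

Let $F_r(w)$ be the least number such that every sequent with a derivation of
level at most $r$ and weight at most $w$ has a cut-free derivation of weight at
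most $F_r(w)$.

\begin{theorem}\label{thm:main}
In $\mathrm{BI}{+}L$ and in $\mathrm{BIS4}{+}L$, where $L$ is any set of simple
structural rules sound for heaps, we have for all $r\geq1$ and $w\geq\gamma_r$
\[
2_r\bigl(\lfloor w/\gamma_r\rfloor-1\bigr)\ \leq\ F_r(w)\ \leq\ 2_r(w).
\]
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:upper}, \ref{thm:short} and~\ref{thm:long}, with
$m=\lfloor w/\gamma_r\rfloor-1$.
\end{proof}

For fixed $r$, the derivation of Theorem~\ref{thm:short} has polynomially many
symbols in $m$. Since $r$ is arbitrary, no elementary function of the number of
symbols in a derivation bounds even the height of the shortest cut-free
derivation.

\section{Cuts of arbitrary level}\label{sec:length}

We finally drop the restriction on the level. We measure derivations by their
length, which allows a derived sequent to be reused, and we work in BI.

\begin{theorem}\label{thm:length}
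A sequent with a derivation of length $\ell$ has a cut-free derivation of size
at most $2_{\ell+2}(\ell)$. Conversely, $\Sigma_{r,1}$ has a derivation of
length $O(r)$, while its cut-free derivations have length at least
$2_{r-1}(1)$.
\end{theorem}
\begin{proof}
Given a derivation of length $\ell$, choose for each of its sequents a
subderivation of least height, and keep the last inference. These $\ell$
inferences form an acyclic graph. It unfolds to a derivation of height at most
$\ell$, and hence of weight less than $2^\ell$, in which at most $\ell$ formulas
are principal. Applied to a cut-free derivation, this shows that the lower bound
follows from Theorem~\ref{thm:long}.

For the upper bound, define a translation $\varphi^\circ$ that fixes atoms and
constants. If a compound formula $\varphi$ is principal somewhere in the
unfolded derivation, keep its main connective and translate its two arguments.
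Otherwise let $\varphi^\circ$ be a fresh atom $a_\varphi$. The translation
preserves all inferences. The connectives along a path in $\varphi^\circ$ come
from distinct principal formulas, so the translated derivation has level at most
$\ell$. Theorem~\ref{thm:upper} gives a cut-free derivation of weight at most
$2_\ell(2^\ell)$, and so of size at most $2_{\ell+2}(\ell)$. The transformations
of Section~\ref{sec:upper} only copy or delete instances of ax, so no
$a_\varphi$ occurs in such an instance. We may therefore substitute $\varphi$
back for $a_\varphi$.

It remains to count the sequents used in Section~\ref{sec:short} when $m=1$ and
no cuts are eliminated. Bracket conjunctions so that $E_{<0}=\Lambda$ and
$E_{<k+1}=E_{<k}\wedge e_k$, and so that every other $E_V$ that we used adds at
most two conjuncts to some $E_{<k}$. The formulas of that section then have
$O(r)$ distinct subformulas altogether. Each of the following families is
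derived by an induction with $O(r)$ steps, each of bounded length:
\[
\varphi\vdash\varphi\ \text{ for these subformulas},\qquad
\Lambda\leq\text{each law},\qquad E_{<k}\leq\Lambda,\qquad
C_k\ast E_{<k}\leq C_k .
\]
Given these, each inequality $D_k\leq G_k$ takes a bounded number of algebraic
steps, including its uses of Lemma~\ref{lem:basic}. Lemma~\ref{lem:chain} takes
$O(r)$ further steps. With cuts and the identity sequents available, each
algebraic step takes a bounded number of inferences. The total length is $O(r)$.
\end{proof}

\section{Related work}\label{sec:related}

The closest cut elimination theorems are the semantic ones of Galatos and
Jipsen~\cite{GJ} and Frumin~\cite{Frumin}. We take the calculus, the format of
the structural rules and the modal rules from~\cite{Frumin}, which also proves
most of the inversions in Lemma~\ref{lem:inv} for cut-free derivations.
Syntactic proofs of cut elimination for BI were given by Arisaka and
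Qin~\cite{AQ}, by Brotherston~\cite{Brotherston} through a display calculus, and
by Gheorghiu and Marin~\cite{GM} for a focused calculus. We are not aware of
matching bounds in any of these settings.

Section~\ref{sec:upper} adapts standard techniques. Replacing the ancestors of a
cut formula by a structure is familiar from Belnap's work~\cite{Belnap}. The
classes $\Pos_r$ and $\Neg_r$ are modelled on the substructural hierarchy of
Ciabattoni, Galatos and Terui~\cite{CGT}. Counting only one branch of a case
distinction follows Girard's slices~\cite{Girard}. Bounding the depth of
formulas by the number of steps, as in Section~\ref{sec:length}, is also
classical; see Kraj\'{\i}\v{c}ek~\cite{Krajicek}.

The non-elementary lower bounds for first-order logic are due to
Statman~\cite{Statman} and Orevkov~\cite{Orevkov}. Gerhardy~\cite{Gerhardy}
studied the role of quantifier alternation, and Buss~\cite{Buss} obtained towers
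of height $d-O(1)$ for formulas of depth $d$. The iteration of $\mathit{twice}$
is the standard source of long reductions in the typed $\lambda$-calculus, for
which Beckmann~\cite{Beckmann} gave exact bounds. Bounds on reductions do not
imply ours, because a sequent may have a short cut-free derivation unrelated to
the normal form of a given one. Our machine is a variant of
Krivine's~\cite{Krivine}, and the formulas $G_k$ are Tait's computability
predicates~\cite{Tait}. What we add is their encoding by intervals of resources,
which needs neither terms nor quantifiers.

Among propositional substructural logics, Akbar Tabatabai and Jalali~\cite{TJ}
prove exponential separations between several linear calculi and their cut-free
versions. The undecidability proof of Galatos, Jipsen, Knudstorp and
Ramanayake~\cite{GJKR} also describes a computation-like structure by wands over
finite sets. It encodes tilings, and our proofs do not depend on it.

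\section{Conclusion and future work}\label{sec:conclusion}

Each level of cut formulas in BI costs exactly one exponential in weight, and
neither simple structural rules nor the S4 modality can raise this cost.

Two questions remain. First, for size and for height our bounds differ by one
exponential. For a BI derivation of level $r$ and size $s$, the worst cut-free
size lies between $2_r(\Omega_r(s))$ and $2_{r+1}(s)$, and the worst cut-free
height lies between $2_{r-1}(\Omega_r(s))$ and $2_r(s)$. Second, the lower bound
needs some condition on $L$, since a single rule without premises can make every
sequent an axiom. Soundness for heaps excludes affine BI, for which we have only
the upper bound. It would be interesting to know which sets $L$ make cut
elimination elementary.

Unlike the results of~\cite{Frumin}, ours have not been checked in a proof
assistant.

\end{document}
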